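# Path continuity of Hilbert space Ornstein–Uhlenbeck processes: a counterexample and the sharp log\* criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $B$ be bounded and $W$ a cylindrical Wiener process. The equation $dX=AX\,dt+B\,dW$ has a solution in a Hilbert space exactly when $\int_0^1\|e^{tA}B\|_{HS}^2\,dt<\infty$. We show that the solution need not have a continuous version, even when $B=I$ and $\sup_t\|e^{tA}\|\le1+\varepsilon$. For contraction semigroups it always has one. We also determine all monotone weights that can replace $t^{-\varepsilon}$ in the continuity criterion of Da Prato, Kwapień and Zabczyk. In particular, $(\log^*(1/t))^\theta$ suffices if and only if $\theta\ge1$.

## 1. Introduction

Let $U,H$ be real separable Hilbert spaces. Let $A$ generate a $C_0$-semigroup $S$ on $H$, let $B:U\to H$ be bounded, and let $W$ be a cylindrical Wiener process on $U$. The equation
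$$dX=AX\,dt+B\,dW,\qquad X(0)=0,\tag{1}$$
has an $H$-valued solution if and only if
$$\int_0^1\|S(t)B\|_{HS}^2\,dt<\infty. \tag{2}$$
The solution is the Ornstein–Uhlenbeck process $X(t)=\int_0^tS(t-s)B\,dW(s)$; see [6]. We study the following basic question.

> Does (2) imply that $X$ has a continuous modification?

### Previous results

* The factorization theorem of Da Prato, Kwapień and Zabczyk [5] gives continuity if $\int_0^1t^{-\varepsilon}\|S(t)B\|_{HS}^2dt<\infty$ for some $\varepsilon>0$. This covers Hilbert–Schmidt $B$, and it remains the standard criterion for general semigroups.
* Continuity holds if $S$ is analytic (Brzeźniak and van Neerven [4]). It also holds if the transition semigroup is analytic on $L^2$ of an invariant measure (Assaad and van Neerven [1]).
* Discontinuous examples appear in [5] and in Iscoe, Marcus, McDonald, Talagrand and Zinn [10], but they have *unbounded* $B$. See [1, Remarks 2.7 and 2.8] for a discussion of the problem.
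* Veraar and van Winden [14] recently showed that $\int_0^tS(t-s)g(s)\,d\beta_s$, with $\beta$ a real Brownian motion, can be unbounded for a predictable square integrable $g$. They also proved that this cannot happen for deterministic $g$. Their counterexamples therefore need a random integrand and do not decide the question for (1).

To my knowledge, the question has remained open, both in general and for contraction semigroups.

### New results

**Theorem A.** For every $\varepsilon>0$ there are a Hilbert space $H$, a vector $v\in H$, and an exponentially stable $C_0$-semigroup $S$ on $H$ with
$$\sup_{t\ge0}\|S(t)\|\le1+\varepsilon,\qquad \int_0^\infty\|S(t)\|_{HS}^2\,dt<\infty,$$
such that the solution of $dX=AX\,dt+dW$, $X(0)=0$, almost surely satisfies
$$\sup_{t\in I\cap\mathbb Q}\langle X(t),v\rangle=\infty\quad\text{for every nondegenerate interval } I\subset(0,\infty).\tag{3}$$
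In particular, no modification of $X$ is weakly continuous, càdlàg or locally bounded.

**Theorem B.** If $\|S(t)\|\le e^{\omega t}$ for some $\omega\ge0$ and all $t\ge0$, then (2) implies that $X$ has a continuous modification.

For general semigroups we find the exact weighted condition. Put $T_0=1$ and $T_{n+1}=2^{T_n}$, and define
$$\ell(t)=\log^*(1/t):=\min\{n\ge1:1/t\le T_n\},\qquad 0<t\le1 .$$
As $t\downarrow0$, this grows more slowly than every fixed iterate of the logarithm of $1/t$.

**Theorem C.** Let $w:(0,1]\to[1,\infty)$ be nonincreasing, and put $\bar w(t)=t^{-1}\int_0^tw(s)\,ds\in[1,\infty]$. The following are equivalent.

(a) For all $U,H,S$ and all bounded $B$ with $\int_0^1w(t)\|S(t)B\|_{HS}^2dt<\infty$, the solution of (1) has a continuous modification.

(b) $\displaystyle\liminf_{t\downarrow0}\frac{\log\bar w(t)}{\log\ell(t)}\ge1$.

If (b) fails, there is a counterexample to (a) that has $B=I$ and satisfies (3). In particular, for $\theta\geq 0$, the weight $w=\ell^\theta$ has property (a) if and only if $\theta\ge1$.

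### Method

We state Theorem D in the setting of Goldys, Peszat and Zabczyk [7], who describe a Gauss–Markov process by Gaussian regression on its past. The regression operators form a semigroup $S$, and the covariances of the innovations $X(t)-S(t-s)X(s)$ form a cocycle:
$$Q(t+s)=Q(t)+S(t)Q(s)S(t)^*.\tag{4}$$
They recover the noise covariance as the possibly singular derivative $Q'(0)$.

In this description, bounded noise gives $\|Q(t)\|=O(t)$, even when $\operatorname{tr}Q(t)$ tends to zero very slowly. Innovations over a time $\delta$ therefore concentrate well enough to allow a union bound over $\exp(\delta^{-1/2})$ of them. We iterate (4) along time scales that shrink at this rate, which is why $\log^*$ appears. The positive results use only the cocycle, so they also cover singular noise (Theorem D below).

Three ideas are borrowed. Lemma 4 is an approximate form of the Gurariĭ–James estimate for basic sequences [8, 11]. The counterexample uses multipliers on Babenko's conditional basis [2], a device also used in [3, 14]. It combines these with the classical alignment of phases in lacunary trigonometric sums.

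Throughout, $c$ and $C$ are positive constants that may change from line to line. They may depend on the fixed data, but not on time or scale indices.

## 2. Gauss–Markov processes on tower scales

Let $S$ be a $C_0$-semigroup on $H$, and let $Q(t)$, $t\ge 0$, be nonnegative trace class operators satisfying (4). A *Gauss–Markov process with data $(S,Q)$* is a centred Gaussian process with $X(0)=0$ such that, for $s\le t$, the innovation $X(t)-S(t-s)X(s)$ is independent of $(X(r))_{r\le s}$ and has covariance $Q(t-s)$.

Assume that, for some $K>0$ and $\kappa\in(0,1]$,
$$\|Q(t)\|\le Kt^\kappa,\qquad0\le t\le1.\tag{5}$$
Put
$$M=\sup_{0\le t\le1}\|S(t)\|\ge1,\qquad q(t)=\operatorname{tr}Q(t).$$
By (4), $Q$ is nondecreasing. By (5) and dominated convergence, $q(0+)=0$. It then follows from (4) that $q$ is continuous.

**Theorem D.** For each $M\ge1$ there is $\theta(M)\in(0,1)$ such that a Gauss–Markov process satisfying (5) has a continuous modification in each of the following cases:

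(i) $\|S(t)\|\le e^{\omega t}$ for some $\omega\ge0$ and all $t\ge0$;

(ii) $\int_0^1\ell(t)^{\theta(M)}\,dq(t)<\infty$.

The solution of (1) has $Q(t)=\int_0^tS(s)BB^*S(s)^*ds$. It satisfies (5) with $\kappa=1$, and $dq(t)=\|S(t)B\|_{HS}^2dt$. Thus part (i) contains Theorem B.

### Gaussian tools

Let $\xi$ be a centred Gaussian vector whose covariance has operator norm at most $\sigma^2$. Let $F$ be a real $\Lambda$-Lipschitz function, and let $\Psi$ be the standard normal tail function. For $x>0$, the Gaussian concentration and isoperimetric inequalities [12] state that
$$\mathbb P\big(F(\xi)\ge\mathbb EF(\xi)+x\big)\le e^{-x^2/(2\Lambda^2\sigma^2)},\tag{6}$$
$$\mathbb P(F(\xi)>y)\le\Psi(a)\quad\Longrightarrow\quad\mathbb P(F(\xi)>y+x)\le\Psi\big(a+x/(\Lambda\sigma)\big).\tag{7}$$
We also use the elementary bound $\Psi(a+b)\le e^{-ab}\Psi(a)$ for $a,b\ge0$.

### Innovations

For $0\le a\le b\le t$ define
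$$X[a,b;t]=S(t-b)X(b)-S(t-a)X(a).$$
This is additive over adjacent intervals $[a,b]$, and $S(u)X[a,b;t]=X[a,b;t+u]$. It is independent of $(X(r))_{r\le a}$. By (4), its covariance is
$$S(t-b)Q(b-a)S(t-b)^*=Q(t-a)-Q(t-b).\tag{8}$$
If $t-a\le1$, it follows that
$$\|\operatorname{Cov}X[a,b;t]\|\le M^2K(b-a)^\kappa.\tag{9}$$
If in addition $0<b-a\le t-b$, then
$$\mathbb E|X[a,b;t]|^2\le2M^2q(1)\,\frac{b-a}{t-b}.\tag{10}$$
To prove (10), put $u=b-a$ and $h=t-b$. For each integer $0\le m<\lfloor h/u\rfloor$, identity (4) gives
$$q(h+u)-q(h)\le M^2\big(q((m+1)u)-q(mu)\big).$$
Average over $m$ and use $\lfloor h/u\rfloor\ge h/(2u)$.

### Scales

Choose an integer $n_0\ge3$ such that $2^{\kappa n/2}\ge2n/\kappa$ for all $n\ge n_0$. Put
$$n_{j+1}=\lceil2^{\kappa n_j/2}\rceil,\qquad\delta_j=2^{-n_j}.$$
Then
$$\delta_{j+1}\le\delta_j^2,\qquad n_{j+2}\ge2^{n_j},\qquad\delta_j^{-\kappa/2}\le n_{j+1}\le2\delta_j^{-\kappa/2}.$$
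In particular $\delta_j\le2^{-2^j}$. Hence, for every $c>0$,
$$\exp(-c\,4^{-j}\delta_j^{-\kappa})\le\delta_{j+1}^2\quad\text{for all large }j.\tag{11}$$

For $t\in[1,2]$ put
$$\tau_j=\tau_j(t)=\delta_j\lfloor t/\delta_j\rfloor,\qquad s_j=s_j(t)=\tau_j-\delta_j .$$
Both sequences increase to $t$, and $\delta_j\le t-s_j<2\delta_j$.

The function $\tau_{j+1}$ takes at most $2/\delta_{j+1}$ values, and it determines $\tau_i$ and $s_i$ for all $i\le j+1$. The Borel–Cantelli lemma therefore gives the following principle.

> **(BC)** Suppose that events $E_{i,j}(t)$, for $0\le i\le j$ and $t\in[1,2]$, depend on $t$ only through $\tau_{j+1}(t)$. Suppose also that, for large $j$, each has probability at most $2^{-j}\delta_{j+1}$. Then almost surely, for all large $j$, none of them occurs.

Define
$$X_j(t)=S(t-s_j)X(s_j),\qquad Y_j=X[s_j,s_{j+1};\tau_{j+1}],\qquad b_j=\big(q(2\delta_j)-q(\delta_{j+1})\big)^{1/2}.$$
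Each point lies in at most two of the intervals $(\delta_{j+1},2\delta_j]$, so $\sum_j b_j^2\le2q(1)$.

**Lemma 1.** Almost surely, for all large $j$ and all $t\in[1,2]$:

(a) $|Y_j|\le b_j+2^{-j}$;

(b) $|X[s_j-\delta_j,s_j;\tau_j]|\le b_j+2^{-j}$;

(c) $|X[s_j,s_{j+1};s_{j+1}+\delta_{j-1}]|\le2^{-j}$.

*Proof.* By (9), all three vectors have covariance norm at most $C\delta_j^\kappa$. By (8), the first two have second moment at most $b_j^2$. By (10), the third has second moment at most $C\delta_j/\delta_{j-1}\le C\delta_{j-1}$, which is below $4^{-j-1}$ for large $j$. Now apply (6), (11) and (BC). ∎

**Lemma 2.** If $(X_j)$ almost surely converges uniformly on $[1,2]$, then $X$ has a continuous modification on $[0,\infty)$.

*Proof.* Each $X_j$ is càdlàg and jumps only at points of $\delta_j\mathbb Z$. Its jumps are the vectors in Lemma 1(b), so its largest jump tends to zero as $j\to\infty$. The uniform limit is therefore continuous. It is a modification of $X$ on $[1,2]$, because $\mathbb E|X(t)-X_j(t)|^2\le q(2\delta_j)\to0$.

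The processes $(X(n+u)-S(u)X(n))_{0\le u\le1}$, $n=0,1,\dots$, have the same finite-dimensional distributions. The one with $n=1$ has a continuous modification, so they all do. Add back $S(u)X(n)$ and concatenate. ∎

## 3. Proof of Theorem D(i)

For $i\le j$ put
$$x_{i,j}=X[s_i,s_j;\tau_j],\qquad y_{i,j}=S(\tau_{j+1}-\tau_j)x_{i,j}.$$
Then $x_{i,i}=0$ and $x_{i,j+1}=y_{i,j}+Y_j$, and $Y_j$ is independent of $y_{i,j}$.

Conditionally on $y_{i,j}$, the variable $\langle y_{i,j},Y_j\rangle$ is centred Gaussian with variance at most $C\delta_j^\kappa|y_{i,j}|^2$. By (11) and (BC), almost surely
$$\langle y_{i,j},Y_j\rangle\le2^{-j}|y_{i,j}|$$
for all large $j$, all $i\le j$ and all $t\in[1,2]$.

Put $c_j=b_j+2^{-j}$ and $u_{i,j}=e^{-\omega(\tau_j-\tau_i)}|x_{i,j}|$. For large $i$ and all $j\ge i$, the last bound and Lemma 1(a) give
$$u_{i,j+1}^2\le(u_{i,j}+2^{-j})^2+c_j^2 .$$
By induction on $j$,
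$$u_{i,j}\le\Big(\sum_{i\le k<j}c_k^2\Big)^{1/2}+\sum_{i\le k<j}2^{-k}.$$
Since $X_j(t)-X_i(t)=S(t-\tau_j)x_{i,j}$, we have $|X_j(t)-X_i(t)|\le e^\omega u_{i,j}$. As $\sum c_k^2<\infty$, the sequence $(X_j)$ is uniformly Cauchy. Lemma 2 completes the proof. ∎

## 4. Proof of Theorem D(ii)

The triangle inequality and Lemma 1(a) give continuity when $\sum b_j<\infty$. This just misses the critical weight $\ell$. We show that $\sum b_j^p<\infty$ suffices for some $p=p(M)>1$.

By Lemma 1(c), a short application of the semigroup almost annihilates much more recent innovations. The next lemma shows that it cannot substantially shrink older ones.

**Lemma 3.** Almost surely, for all large $k$, all $i\le k$ and all $t\in[1,2]$, the vector $\xi=X[s_i,s_k;\tau_{k+1}]$ satisfies
$$|\xi|\le2M|S(2\delta_{k+1})\xi|+2^{-k}.$$

*Proof.* Fix $i,k,t$ with $k$ large. All estimates below are uniform in $i$ and $t$. Put
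$$\tau=\tau_{k+1},\qquad r=2\delta_{k+1},\qquad\eta=2^{-k}/3,\qquad N=\delta_k^2/r.$$
For large $k$, $N$ is a positive integer. The function $F(x)=|x|-2M|S(r)x|$ is $3M^2$-Lipschitz. By (BC), it suffices to prove
$$\mathbb P(F(\xi)>3\eta)\le2^{-k}\delta_{k+1}.$$

*Step 1: averaging along an orbit.* Let $x\in H$ and $0\le l<l'<N$. If $F(S(lr)x)>0$, then
$$|S(l'r)x|\le M|S((l+1)r)x|\le\tfrac12|S(lr)x|.$$
Summing a geometric series gives
$$\sum_{l=0}^{N-1}F(S(lr)x)_+\le2M|x|.$$
Take $x=\xi$ and use $\mathbb E|\xi|^2\le q(1)$. There is then a deterministic $u=lr\le\delta_k^2$ with $\mathbb EF(S(u)\xi)_+\le C/N$. By Markov's inequality,
$$\mathbb P(F(S(u)\xi)>\eta)\le C2^k\delta_{k+1}\delta_k^{-2}.$$

*Step 2: removing the shift.* By (8), the vector $\xi'=X[s_i-u,s_k-u;\tau]$ has the same law as $S(u)\xi$. Moreover,
$$\xi-\xi'=X[s_k-u,s_k;\tau]-X[s_i-u,s_i;\tau].$$
Here $\tau-s_i\ge\tau-s_k\ge\delta_k$. By (10) and (9), each vector on the right has second moment at most $C\delta_k$ and covariance norm at most $C\delta_k^{2\kappa}$. Hence (6) and (11) give
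$$\mathbb P(3M^2|\xi-\xi'|>\eta)\le2\delta_{k+1}^2.$$
Together with Step 1, this shows that for large $k$
$$\mathbb P(F(\xi)>2\eta)\le\rho:=\delta_{k+1}\delta_k^{-3}.$$

*Step 3: isoperimetry.* Define $a$ by $\Psi(a)=\rho$. As $k\to\infty$,
$$a^2\sim2\ln(1/\rho)\sim(2\ln2)\,n_{k+1}.$$
Thus $a\ge n_{k+1}^{1/2}\ge\delta_k^{-\kappa/4}$ for large $k$. Since $\|\operatorname{Cov}\xi\|\le K$, inequality (7) gives, for large $k$,
$$\mathbb P(F(\xi)>3\eta)\le\delta_{k+1}\delta_k^{-3}\exp\big(-c\,2^{-k}\delta_k^{-\kappa/4}\big)\le2^{-k}\delta_{k+1}.\qquad∎$$

**Lemma 4.** For every $\Gamma\ge1$ there are $p\in(1,2)$ and $D<\infty$ with the following property. Let $(z_j)_{j\ge j_0}$ be vectors in a Hilbert space, and let $c_j\ge|z_j|$. Write $z[i,n)=\sum_{i\le j<n}z_j$, with empty sums equal to zero. Suppose that
$$|z[i,k)|\le\Gamma\,\big|z[i,k)-z[k+2,n)\big|+c_k\qquad(j_0\le i\le k<n).\tag{12}$$
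Then $|z[i,n)|\le D\big(\sum_{i\le j<n}c_j^p\big)^{1/p}$ whenever $j_0\le i\le n$.

*Proof.* Put $\zeta=(4-1/(4\Gamma^2))^{1/2}\in(3/2,2)$. Choose $p\in(1,2)$ with $\zeta2^{-1/p}<1$, and let $D=3/(1-\zeta2^{-1/p})$.

We use induction on $n-i$, the case $n=i$ being trivial. Let $m^p=\sum_{i\le j<n}c_j^p$. Choose $k\in[i,n)$ such that both $\sum_{i\le j<k}c_j^p$ and $\sum_{k<j<n}c_j^p$ are at most $m^p/2$. By the induction hypothesis, $y=z[i,k)$ and $y'=z[k+2,n)$ have norm at most $R=D2^{-1/p}m$.

If $|y|\le R/2+c_k$, then $|y+y'|\le 3R/2+c_k$. Otherwise (12) gives $|y-y'|\ge R/(2\Gamma)$, and the parallelogram law gives $|y+y'|\le\zeta R$. In both cases $|y+y'|\le\zeta R+m$.

At most two terms of $z[i,n)$ remain, and each has norm at most $m$. Hence $|z[i,n)|\le\zeta R+3m=Dm$. ∎

*Proof of Theorem D(ii).* Let $p$ and $D$ be given by Lemma 4 for $\Gamma=2M^3$, and put $\theta(M)=1/p$. Fix an outcome for which Lemmas 1 and 3 hold from some index $j_0$ on. For $t\in[1,2]$ let
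$$z_j=X_{j+1}(t)-X_j(t)=S(t-\tau_{j+1})Y_j,\qquad c_j=3M^3(b_j+2^{-j}).$$
Then $|z_j|\le c_j$ for $j\ge j_0$.

To check (12), let $y=z[i,k)$ and $y'=z[k+2,n)$, and put $V=S(\tau_{k+1}+2\delta_{k+1}-t)$. With $\xi$ as in Lemma 3, we have $y=S(t-\tau_{k+1})\xi$ and $Vy=S(2\delta_{k+1})\xi$. Therefore
$$|y|\le2M^2|Vy|+M2^{-k}.$$
For $j\ge k+2$ we have $Vz_j=X[s_j,s_{j+1};\tau_{k+1}+2\delta_{k+1}]$, and
$$\tau_{k+1}+2\delta_{k+1}\ge t+\delta_{k+1}\ge s_{j+1}+\delta_{j-1}.$$
Lemma 1(c) now gives $|Vz_j|\le M2^{-j}$, so $|Vy'|\le M2^{-k}$. Since $\|V\|\le M$, we obtain
$$|y|\le2M^3|y-y'|+3M^3 2^{-k},$$
which implies (12).

By Lemma 4,
$$\sup_{t\in[1,2]}|X_n(t)-X_i(t)|\le D\Big(\sum_{j\ge i}c_j^p\Big)^{1/p}\qquad(n\ge i\ge j_0).$$
In view of Lemma 2, it remains to show that $\sum b_j^p<\infty$.

If $0<t\le2\delta_j$, then $1/t\ge2^{n_j-1}>n_j\ge T_{\lfloor j/2\rfloor}$, so $\ell(t)>j/2$. Consequently
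$$\sum_{j\ge1}(j/2)^{1/p}b_j^2\le2\int_0^1\ell^{1/p}\,dq<\infty.$$
By Hölder's inequality,
$$\sum_{j\ge1}b_j^p\le\Big(\sum_{j\ge1}j^{1/p}b_j^2\Big)^{p/2}\Big(\sum_{j\ge1}j^{-1/(2-p)}\Big)^{1-p/2}<\infty.\qquad∎$$

## 5. The counterexample

Fix $0\le\theta<\alpha<1$ and a set $J\subset\{1,2,\dots\}$ with $\sum_{j\in J}1/j=\infty$. Choose $\gamma$ with
$$\frac{1-\alpha}2<\gamma<\frac{1-\theta}2 .$$
Define
$$\mu_1=16,\qquad\mu_{j+1}=8^{\mu_j},\qquad h_j=\mu_j^{-2},$$
$$d_j=\lceil j^{2\gamma-2}\mu_j\rceil,\qquad a_j=(d_j/\mu_j)^{1/2},\qquad\lambda_{j,m}=2\pi4^m/h_j\quad(1\le m\le d_j).$$
Then
$$\mu_j/j^2\le d_j\le\mu_j,\qquad d_{j+1}\ge4d_j,\qquad j^{\gamma-1}\le a_j\le\sqrt2\,j^{\gamma-1},\qquad\lambda_{j,m}\le\mu_{j+1}.\tag{13}$$
The last inequality holds because $2\pi\mu^2\le2^\mu$ for $\mu\ge16$.

Block $j$ of the system will consist of $d_j$ oscillators with damping $\mu_j$ and frequencies $\lambda_{j,m}$. At exceptional times their phases align. The blocks will not be orthogonal, and this allows the aligned contributions to have a divergent sum.

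### 5.1. The semigroup

Let $E$ be a separable infinite-dimensional complex Hilbert space, with inner product $(\cdot,\cdot)$ linear in the first variable. Fix a unit vector $\mathbf e\in E$. For each $j$ choose orthonormal vectors $f_{j,1},\dots,f_{j,d_j}$ with
$$\mathbf e=d_j^{-1/2}\sum_mf_{j,m},$$
and let $E_j$ be their span. Let $U_j(t)$ be the unitary operator that multiplies $f_{j,m}$ by $e^{i\lambda_{j,m}t}$ and is the identity on $E_j^\perp$.

Let $L_\alpha=L^2((-\pi,\pi),\nu_\alpha;E)$, where $\nu_\alpha$ is the probability measure proportional to $|x|^{-\alpha}dx$. Let $\Pi_jg(x)=\hat g(j)e^{ijx}$, where $\hat g(j)$ is the ordinary Fourier coefficient.

Fourier partial sums are uniformly bounded on $L^2(|x|^{-\alpha}dx)$ for $|\alpha|<1$ [2, 9]. Applying this in each coordinate of $E$ gives
$$\beta_\alpha:=\sup_n\|\Pi_1+\dots+\Pi_n\|_{L_\alpha\to L_\alpha}<\infty .$$
In particular $\|\Pi_j\|\le2\beta_\alpha$.

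Let $U_j(t)$ act pointwise on $L_\alpha$. For $t>0$ define the norm convergent series
$$S(t)=\sum_{j\ge1}e^{-\mu_jt}U_j(t)\Pi_j .$$
Clearly $S(t)S(s)=S(t+s)$, and $\|S(t)\|\le Ce^{-16t}$ for $t\ge1$.

**Lemma 5.** On $L_\alpha$ we have $\|S(t)\|\le13\beta_\alpha$. If $\alpha\le1/2$, then also $\|S(t)\|\le(13\beta_{1/2})^{2\alpha}$.

*Proof.* Summation by parts gives $\|\sum_je^{-\mu_jt}\Pi_j\|\le\beta_\alpha$. By (13), $\|U_j(t)-I\|\le\min(2,\mu_{j+1}t)$. Moreover,
$$\sum_je^{-\mu_jt}\min(2,\mu_{j+1}t)\le6.$$
Indeed, the terms with $\mu_{j+1}t\le1$ sum to at most $2$, as do the terms with $\mu_jt>1$, and at most one other term remains. This proves the first bound.

The same argument bounds the same operator by $13\beta_{1/2}$ on $L_{1/2}$. On $L_0$ it is a contraction, by Parseval's identity. The Stein–Weiss theorem [13] states that an operator with norms $M_0$ on $L^2(w_0)$ and $M_1$ on $L^2(w_1)$ has norm at most $M_0^{1-s}M_1^s$ on $L^2(w_0^{1-s}w_1^s)$. Identify $E$-valued functions with scalar functions on $(-\pi,\pi)\times\mathbb N$, and take $s=2\alpha$. ∎

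Put $H_j=\{ze^{ijx}:z\in E_j\}$, which we identify isometrically with $E_j$. Let $H$ be the closed span of $(H_j)_{j\in J}$ in $L_\alpha$. We regard $H$ as a real Hilbert space, using the real part of the inner product.

For $j\in J$ let $P_j=\Pi_j|_H:H\to H_j$. By density and uniform boundedness, $\sum_{j\in J,\,j\le n}P_j\to I$ strongly on $H$. For the same reasons, $S$ restricts to an exponentially stable $C_0$-semigroup on $H$, with $S(0)=I$. From now on $S$ denotes this restriction.

The operator $P_j$ has real rank $2d_j$, so $\|P_j\|_{HS}^2\le Cd_j$. Since $\sum_{k\le j}\sqrt{d_k}\le2\sqrt{d_j}$, we get
$$\|S(t)\|_{HS}^2\le C\Big(\sum_{j\in J}\sqrt{d_j}\,e^{-\mu_jt}\Big)^2\le C\sum_{j\in J}d_je^{-\mu_jt}.\tag{14}$$
As $\gamma<1/2$, it follows that
$$\int_0^\infty\|S(t)\|_{HS}^2\,dt\le C\sum_j a_j^2<\infty.$$

### 5.2. The vector $v$

Uniformly in $n$ and $0<|x|<\pi$,
$$\Big|\sum_{j=1}^nj^{-\gamma}e^{-ijx}\Big|\le C|x|^{\gamma-1}.$$
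To see this, bound the terms with $j\le1/|x|$ absolutely and sum the rest by parts.

For $g$ in the algebraic span of the $H_j$, the Cauchy–Schwarz inequality then gives
$$\Big|\sum_jj^{-\gamma}(\hat g(j),\mathbf e)\Big|\le C\int_{-\pi}^\pi|g(x)|\,|x|^{\gamma-1}dx\le C|g|_H\Big(\int_{-\pi}^\pi|x|^{2\gamma-2+\alpha}dx\Big)^{1/2}.$$
The last integral is finite because $\gamma>(1-\alpha)/2$. Hence there is $v\in H$ such that
$$\langle g,v\rangle=\sum_{j\in J}j^{-\gamma}\operatorname{Re}(P_jg,\mathbf e),\qquad g\in H.\tag{15}$$

### 5.3. Unboundedness

**Proposition 6.** For these $H$, $S$ and $v$, the solution of (1) with $B=I$ satisfies (3).

*Proof.* For $j\in J$, let $Z_j$ be the continuous version of the finite-dimensional process
$$P_jX(t)=\int_0^te^{-\mu_j(t-s)}U_j(t-s)P_j\,dW(s).$$
Define
$$\varphi_j(t)=\operatorname{Re}(Z_j(t),\mathbf e),\qquad R_j(t)=\langle X(t),v\rangle-\sum_{k\in J,\,k\le j}k^{-\gamma}\varphi_k(t).$$
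The processes $Z_j$ are correlated, and no independence between them will be used.

For a unit vector $z\in H_j$ we have $1=\langle P_j^*z,z\rangle\le|P_j^*z|\le2\beta_\alpha$. The Itô isometry therefore gives
$$\frac{1-e^{-2\mu_jt}}{2\mu_j}\le\operatorname{Var}\operatorname{Re}(Z_j(t),z)\le\frac{2\beta_\alpha^2}{\mu_j}.\tag{16}$$

*Step 1: estimates on grids.* Let $G_j=h_j\mathbb Z\cap[1/\mu_j,j]$. This set consists of at most $j\mu_j^2$ rational points. Let
$$\Phi_j(z)=d_j^{-1/2}\sum_m|(z,f_{j,m})|,$$
which is a $1$-Lipschitz function on $E_j$. We claim that almost surely, for all large $j\in J$,
$$\Phi_j(Z_j(s))\ge a_j/4\qquad(s\in G_j),\tag{17}$$
$$\sup_{0\le u\le h_j}|Z_j(s+u)-S(u)Z_j(s)|\le a_j/32\qquad(s\in G_j),\tag{18}$$
$$|R_j(s)|\le1\qquad(s\in G_{j+1}).\tag{19}$$

For $s\ge1/\mu_j$, the lower bound in (16) is at least $1/(4\mu_j)$. Hence
$$\mathbb E\Phi_j(Z_j(s))\ge\sqrt{d_j}\cdot\sqrt{2/\pi}\cdot(4\mu_j)^{-1/2}\ge a_j/3.$$
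By (6), applied to $-\Phi_j$, the probability that (17) fails at a given $s$ is at most $e^{-ca_j^2\mu_j}=e^{-cd_j}$.

The difference in (18) equals $S(u)\mathcal M(u)$, where
$$\mathcal M(u)=\int_s^{s+u}e^{\mu_j(r-s)}U_j(s-r)P_j\,dW(r).$$
This is a Gaussian martingale with $\mathbb E|\mathcal M(h_j)|^2\le Cd_jh_j=Ca_j^2/\mu_j$. Hence $\mathbb E|\mathcal M(h_j)|^8\le Ca_j^8\mu_j^{-4}$. Since $S(u)$ is a contraction on $H_j$, Doob's inequality shows that (18) fails at a given $s$ with probability at most $C\mu_j^{-4}$.

By (15) and (16), $R_j(s)$ is centred Gaussian with standard deviation at most $C\sum_{k>j}\mu_k^{-1/2}\le C\mu_{j+1}^{-1/2}$. So (19) fails at a given $s$ with probability at most $2e^{-c\mu_{j+1}}$.

All three bounds remain summable in $j$ after multiplication by the number of grid points. The claim follows from the Borel–Cantelli lemma. The rest of the proof is deterministic.

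*Step 2: aligning one block.* Suppose that (17) and (18) hold, and let $s\in G_j$. We show that $[s,s+h_j]$ contains a closed interval of length at least $2h_{j+1}$ on which $\varphi_j\ge a_j/32$.

Write $(Z_j(s),f_{j,m})=r_me^{i\psi_m}$ with $r_m\ge0$. Then
$$\operatorname{Re}(S(u)Z_j(s),\mathbf e)=e^{-\mu_ju}d_j^{-1/2}\sum_mr_m\cos(\psi_m+\lambda_{j,m}u).$$
The $m$-th cosine has period $p_m=4^{-m}h_j$. It is at least $1/2$ on a $p_m$-periodic family of closed intervals of length $p_m/3$. Every closed interval of length $4p_m/3$ contains a member of this family.

Since $h_j=4p_1$ and $p_m/3=4p_{m+1}/3$, we can choose such intervals for $m=1,\dots,d_j$, nested and contained in $[0,h_j]$. By (13), the last one has length
$$\frac{2\pi}{3\lambda_{j,d_j}}\ge\frac2{\mu_{j+1}}\ge2h_{j+1}.$$
For $u$ in this interval, all the cosines are at least $1/2$, and $e^{-\mu_ju}\ge1/2$. By (17) and (18),
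$$\varphi_j(s+u)\ge\frac12\cdot\frac12\cdot\frac{a_j}4-\frac{a_j}{32}=\frac{a_j}{32}.$$

*Step 3: aligning all blocks.* Let $I\subset(0,\infty)$ be a nondegenerate compact interval. Choose $j_0\in J$ so large that (17)–(19) hold for all $j\ge j_0$ in $J$, that $I\subset[1/\mu_{j_0},j_0]$, and that $|I|\ge2h_{j_0}$.

For $j\ge j_0$, every closed subinterval of $I$ of length at least $2h_j$ contains a cell $[s,s+h_j]$ with $s\in G_j$. Repeated use of Step 2 therefore gives nested closed intervals $I_j\subset I$, for $j\in J$ with $j\ge j_0$, such that $|I_j|\ge2h_{j+1}$ and $\varphi_j\ge a_j/32$ on $I_j$.

For $n\in J$ with $n\ge j_0$, choose $t_n\in I_n\cap G_{n+1}$. By (19) and the bound $j^{-\gamma}a_j\ge1/j$,
$$\langle X(t_n),v\rangle\ge\frac1{32}\sum_{j\in J,\ j_0\le j\le n}\frac1j\;-\sum_{j\in J,\ j<j_0}\max_I|\varphi_j|\;-1 .$$
The right side tends to infinity with $n$. The exceptional null set does not depend on $I$, so (3) follows. ∎

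**Proof of Theorem A.** Take $\theta=0$ and $J=\{1,2,\dots\}$. Choose $\alpha\in(0,1/2)$ so small that $(13\beta_{1/2})^{2\alpha}\le1+\varepsilon$. Apply Lemma 5, estimate (14) and Proposition 6. ∎

## 6. Proof of Theorem C

Since $2T_n\le T_{n+1}$, we have $\ell(t/2)\le\ell(t)+1$. Thus $\ell(s)\le(k+2)\ell(t)$ for $2^{-k-1}t<s\le2^{-k}t$. Summing over $k\ge 0$ gives, for every $\theta\ge0$,
$$\ell(t)^\theta\le\frac1t\int_0^t\ell(s)^\theta ds\le C_\theta\,\ell(t)^\theta.\tag{20}$$
So the statement about $w=\ell^\theta$ follows from the equivalence of (a) and (b).

**(b) implies (a).** Let $S$ and $B$ satisfy the hypothesis in (a), and let $\theta=\theta(M)<1$ be as in Theorem D. By (b) and $\bar w\ge1$, we have $\bar w\ge c\,\ell^\theta$ on $(0,1]$. By (20),
$$\int_0^t\ell^\theta\le C\int_0^tw\qquad(0<t\le1).$$
Integrating over level sets gives $\int_0^1\ell^\theta g\le C\int_0^1wg$ for every nonincreasing $g\ge0$.

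Put $f(t)=\|S(t)B\|_{HS}^2$ and $g(t)=\sup_{t\le s\le1}f(s)$. The semigroup law gives $f\le g\le M^2f$. Therefore
$$\int_0^1\ell^\theta\,dq=\int_0^1\ell^\theta f\le CM^2\int_0^1wf<\infty,$$
and Theorem D(ii) applies.

**If (b) fails, there is a counterexample.** In this case there are $\theta\in(0,1)$ and $t_k\downarrow0$ with $\bar w(t_k)\le\ell(t_k)^\theta$. Put $m_k=\lfloor(\ell(t_k)-2)/4\rfloor$. After passing to a subsequence, we may assume that $m_1\ge1$ and $m_{k+1}\ge2m_k$. Let
$$J=\bigcup_k\{m_k+1,\dots,2m_k\}.$$
Each block contributes at least $1/2$ to $\sum_{j\in J}1/j$, so this sum diverges.

By induction, $\mu_j\le T_{2j+1}$. For $m_k<j\le2m_k$ it follows that $\mu_j\le T_{\ell(t_k)-1}<1/t_k$. Since $\bar w$ is nonincreasing,
$$\bar w(1/\mu_j)\le\bar w(t_k)\le(4m_k+5)^\theta\le(5j)^\theta .$$

Carry out the construction of Section 5 with this $\theta$, this $J$, and any $\alpha\in(\theta,1)$. For $\mu\ge1$, splitting the integral at $1/\mu$ gives
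$$\int_0^1w(t)e^{-\mu t}dt\le2\bar w(1/\mu)/\mu.$$
By (14) and (13),
$$\int_0^1w(t)\|S(t)\|_{HS}^2\,dt\le C\sum_{j\in J}a_j^2\,\bar w(1/\mu_j)\le C\sum_{j\ge1}j^{2\gamma-2+\theta}<\infty,$$
because $\gamma<(1-\theta)/2$. By Proposition 6, the solution with $B=I$ satisfies (3). Hence (a) fails. ∎
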